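\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\sN{\mathsf N}
\def\fin{\hfill$\square$\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\it #1}}
\newcommand{\rem}{\medskip\noindent{\it Remark.} }

\title{\textsc{The exact recurrence threshold for a planar random walk in a stratified Sinai environment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a random walk on $\Z^2$ whose transition laws depend only on the vertical coordinate, the vertical motion being Sinai's walk. Br\'emont proved recurrence when the horizontal drift of the $n$-th stratum is below $\exp(-|n|^{1/2+\delta})$ and transience when it is above $\exp(-|n|^{1/2-\delta})$. We replace these conditions by a necessary and sufficient one. If the drift has constant sign, or if the strata are independent, the walk is almost surely recurrent exactly when $\sum 1/(n(1+|R_n|))=\infty$, where $R_n$ is the horizontal flux through the strata $-n,\dots,n$. We deduce an exact integral test for the critical drift. It agrees with Kolmogorov's test on the scale of iterated logarithms, but not in general.
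\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{AMS subject classifications: 60J10, 60K37, 60F15.}

\textit{Key words and phrases: recurrence, stratified environment, Sinai's walk, integral test, concentration function.}}}

\section{Introduction}

There are few ways to decide whether an inhomogeneous, non-reversible Markov chain is recurrent. Stratified environments, in which the transition laws depend on one coordinate, are a class where precise answers are possible. They were proposed by Matheron and de Marsily \cite{mama} to model transport in porous media, and their study on the lattice began with Campanino and Petritis \cite{cp}. We work with the planar case of the model of Br\'emont \cite{jb2}.

\medskip
To each $n\in\Z$ attach positive numbers $p_n,q_n,r_n$ of sum $1$ and a probability measure $\mu_n$ on $\Z$. The walk starts at the origin of $\Z^2$. From $(m,n)$ it jumps to $(m,n+1)$ with probability $p_n$, to $(m,n-1)$ with probability $q_n$, and to $(m+k,n)$ with probability $r_n\mu_n(k)$. The mean $\varepsilon_n$ of $\mu_n$ is the \emph{drift} of the stratum $n$. Put $a_n=q_n/p_n$. The symbols $\P$ and $\E$ always refer to the environment, and the following is assumed throughout.

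\begin{hyp}\label{hypo}
a) For some constant $\eta>0$ and all $n$: $\min\{p_n,q_n,r_n\}\geq\eta$, $\sum_k|k|^3\mu_n(k)\leq1/\eta$ and $\mu_n(0)\leq1-\eta$.

\noindent b) The $(a_n)_{n\in\Z}$ are i.i.d., with $\E\log a_0=0$ and $\sigma^2:=\mathrm{Var}(\log a_0)>0$.
\end{hyp}

\noindent
The vertical motion is then a time change of Sinai's walk. The other i.i.d. cases are of a different nature: the walk is transient if $\E\log a_0\neq0$, and the flat case $a_0=1$ is studied in \cite{cp,DP,jb1}. Define $\rho_0=1$ and $\rho_n=a_n\rho_{n-1}$ for all $n\in\Z$, and set
$$\xi_n=\frac{r_n\varepsilon_n}{p_n},\qquad R_n=\sum_{|k|\leq n}\frac{\xi_k}{\rho_k},\qquad M_n=\sum_{|k|\leq n}\frac{|\varepsilon_k|}{\rho_k}.$$
We write $u\preceq v$ if $u\leq Kv$ for some constant $K$ and all large values of the parameter (of $|n|$, if $n\in\Z$). We write $u\asymp v$ if $u\preceq v\preceq u$.

\medskip
Let us recall what is known. For oriented horizontal lines, Kochler \cite{koch} proved transience when the orientations are i.i.d. and symmetric, and Gantert, Kochler and P\`ene \cite{GKP} proved recurrence when they alternate. The sharpest results we know of are those of Br\'emont \cite{jb3}, which rest on the abstract criterion of \cite{jb2}.\footnote{We quote the first arXiv version of \cite{jb3}. The journal version is an extended one, of which we have not seen the full text; its abstract announces sufficient conditions for each regime. In particular we claim no priority for Corollary \ref{cor2} $i)$.} For boundedly supported $\mu_n$ and small $\delta>0$, he shows that almost surely:
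\begin{itemize}
\item the walk is recurrent if $(M_n)$ is bounded, in particular if $|\varepsilon_n|\preceq\exp(-|n|^{1/2+\delta})$;
\item it is transient if $\varepsilon_n\geq\exp(-|n|^{1/2-\delta})$ for large $|n|$;
\item it is transient if the $\varepsilon_n$ are independent, independent of the vertical data, and satisfy $\P(|\varepsilon_n-y|\geq\exp(-n^{1/2-\delta}))\geq n^{-\delta/5}$ for all $y$ and all large $n$.
\end{itemize}
The concluding remarks of \cite{jb3} express doubt that transience has a simple characterization in general. Our first result gives one under either of two assumptions.

\begin{thm}\label{main}
i) For almost every $(a_n)$, the following holds for all choices of $(r_n,\mu_n)$, which may depend on $(a_n)$ in any way. If
\begin{equation}\label{critM}
\sum_{n\geq1}\frac1{n(1+M_n)}=\infty,
\end{equation}
then the walk is recurrent. If $\varepsilon_n\geq0$ for large $|n|$, then \eqref{critM} is also necessary for recurrence.

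\smallskip\noindent
ii) Suppose that the pairs $(a_n,\xi_n)$, $n\in\Z$, are independent. Then almost surely the walk is recurrent if and only if
\begin{equation}\label{critR}
\sum_{n\geq1}\frac1{n(1+|R_n|)}=\infty.
\end{equation}
\end{thm}

\rem For a drift that is eventually non-negative, $1+M_n\asymp1+|R_n|$, so the two criteria coincide. In $ii)$ the pairs need not have the same law, and $\xi_n$ may depend on $a_n$. With neither a sign condition nor independence, \eqref{critR} does not imply recurrence; see Section \ref{conc}.

\medskip
Next we locate the critical size of the drift. Let $\psi:[t_0,\infty)\to[1,\infty)$, $t_0\geq1$, be non-decreasing with $\psi(t)\asymp\sqrt{\log\log t}$. Set $e_\psi(n)=\exp(-\sigma\sqrt{|n|}\,\psi(|n|))$ for $|n|\geq t_0$ and $e_\psi(n)=1$ otherwise, and
$$\Lambda(t)=\frac1{\sqrt{2\pi}}\int_{t_0}^t\psi(s)e^{-\psi(s)^2/2}\,\frac{ds}s,\qquad\Theta(t)=\exp(\exp\sqrt t).$$
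The relevant condition is
\begin{equation}\label{test}\tag{T}
\Lambda(\infty)=\infty\quad\text{and}\quad\int_{t_0}^\infty e^{\Lambda(t)-\Lambda(\Theta(t))}\,d\Lambda(t)<\infty.
\end{equation}

\begin{thm}\label{inttest}
i) If \eqref{test} fails, then for almost every $(a_n)$ every drift with $|\varepsilon_n|\preceq e_\psi(n)$ gives a recurrent walk.

\smallskip\noindent
ii) If \eqref{test} holds, then for almost every $(a_n)$ every drift with $\varepsilon_n\succeq e_\psi(n)$ gives a transient walk.

\smallskip\noindent
iii) Suppose that \eqref{test} holds and that the pairs $(a_n,\xi_n)$ are independent. Let $Y_n=\xi_n/a_n+\xi_{n+1}/(a_na_{n+1})$. Assume that there are $c,\delta>0$ such that, for large $|n|$ and every Borel function $g$,
\begin{equation}\label{nondeg}
\P\big(|Y_n-g(a_na_{n+1})|\geq c\,e_\psi(n)\big)\geq|n|^{-1+\delta}.
\end{equation}
Then the walk is almost surely transient.
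\end{thm}

\noindent
The first half of \eqref{test} is Kolmogorov's test \cite{Er} for $\sqrt t\,\psi(t)$ to be crossed infinitely often by a Brownian motion. The second half says that the gaps between crossings are not too long. It is not implied by the first (Section \ref{conc}), but it is automatic for the usual functions. Write $\log_i$ for the $i$-fold iterated logarithm.

\begin{cor}\label{cor1}
Let $\nu\geq4$, $\beta\in\R$ and $\psi^2=2\log_2+3\log_3+2(\log_4+\dots+\log_\nu)+\beta\log_\nu$. If $\varepsilon_n\asymp e_\psi(n)$, the walk is almost surely recurrent for $\beta>0$ and transient for $\beta\leq0$. In particular the drift $\exp(-c\sqrt{|n|\log\log|n|})$ gives recurrence if and only if $c>\sigma\sqrt2$.
\end{cor}

\begin{cor}\label{cor2}
i) Suppose that the pairs $(a_n,\xi_n)$ are i.i.d. If there is a constant $c$ with $r_0\varepsilon_0=c(p_0-q_0)$ a.s., the walk is a.s. recurrent. Otherwise it is a.s. transient.

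\smallskip\noindent
ii) Suppose that $r_n=r$ is constant and that $(\varepsilon_n)$ is deterministic, with arbitrary signs. If $|\varepsilon_n+\varepsilon_{n+1}|\preceq e_\psi(n)$ and \eqref{test} fails, the walk is a.s. recurrent. If $|\varepsilon_n+\varepsilon_{n+1}|\succeq e_\psi(n)$ and \eqref{test} holds, it is a.s. transient.
\end{cor}

\noindent
Item $ii)$ includes the alternating orientations of \cite{GKP}. The last statement strengthens the third result of \cite{jb3} quoted above, with no independence imposed on the $r_n$.

\begin{prop}\label{prop3}
Suppose that the $\varepsilon_n$ are independent, and independent of $(p_n,q_n,r_n)_{n\in\Z}$. Assume that for some $\delta>0$, all $y\in\R$ and all large $n>0$,
$$\P\big(|\varepsilon_n-y|\geq\exp(-\sigma\sqrt{n\log\log n})\big)\geq n^{-1+\delta}.$$
Then the walk is almost surely transient.
\end{prop}

Our starting point is the criterion of \cite{jb2}. From \cite{jb3} we take two ideas: recurrence comes from scales where two competing quantities cross, and transience can be obtained by anti-concentration in a deep valley. The main new steps are a matching upper bound on the contribution of each scale (Proposition \ref{two}) and the fact that, for independent strata, fluxes from different valleys do not cancel (Lemma \ref{nocancel}). Gaps between crossings in the law of the iterated logarithm were studied by Erd\H os and R\'ev\'esz \cite{ER}; see also \cite{DK}. We prove directly the estimate that we need.

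\section{Preliminaries}

Let $V(n)=\log\rho_n$ and $\kappa=\log(1/\eta)$, so that $|V(n)-V(n-1)|\leq\kappa$ and $|\xi_n|\leq\eta^{-2}$. Define $F:\Z\to\R$ by $F(0)=0$ and $F(n)-F(n-1)=\xi_n/\rho_n$. Thus $R_n=F(n)-F(-n-1)$. The \emph{mass} of a set $I\subset\Z$ is $\rho(I)=\sum_{k\in I}\rho_k$. Implied constants may depend on the environment, except when they bound a probability.

\medskip
We use two classical results. By the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}, after enlarging the probability space there are independent standard Brownian motions $B^+,B^-$ such that almost surely
\begin{equation}\label{kmt}
\sup_{|t-n|\leq2}|V(\pm n)+\sigma B^\pm(t)|=O(\log n),\qquad n\to+\infty.
\end{equation}
Hence almost surely, for large $t$, on each of $[0,t]$ and $[-t,0]$,
\begin{equation}\label{rough}
\max V\geq t^{2/5},\qquad\min V\leq-t^{2/5},\qquad\max|V|=o(\sqrt t\log t).
\end{equation}
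Next let $Q(X;x)=\sup_y\P(|X-y|<x)$. The Kolmogorov--Rogozin inequality \cite{Ro} states that for independent $X_i$ and a universal constant $K$,
\begin{equation}\label{kr}
Q\Big(\sum X_i;x\Big)\leq K\Big(\sum\big(1-Q(X_i;x)\big)\Big)^{-1/2}.
\end{equation}

We now recall Br\'emont's criterion. For $f$ non-decreasing on $\N$, let $f^{-1}(x)=\sup\{n\in\N:f(n)\leq x\}$, with $\sup\emptyset=0$. Put $v_+(n)=\rho([0,n])$ and $v_-(n)=a_0\,\rho([-n-1,-1])$. Both tend to infinity almost surely. For a finite interval $I$ let
$$\Sigma(I)=\sum_{k,l\in I,\ k\leq l}\rho_k\rho_l\Big[\rho_k^{-2}+\rho_l^{-2}+\Big(\sum_{s=k}^l\xi_s/\rho_s\Big)^2\Big],$$
and for $x>0$ let
$$\Phi(x)^2=\Sigma([-v_-^{-1}(x),v_+^{-1}(x)]),\qquad\Phi_+(x)^2=\Sigma([-v_-^{-1}(x),0])+\Sigma([0,v_+^{-1}(x)]).$$

\begin{thm}[{\cite[Theorem 2.4]{jb2}}, in the notation of \cite{jb3}]\label{bremont}
In a fixed environment satisfying Hypothesis \ref{hypo} a) and $v_\pm\to\infty$, the walk is recurrent if and only if $\sum_n n^{-2}(\Phi^{-1}(n))^2/\Phi_+^{-1}(n)=\infty$, the sum being over large $n$.
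\end{thm}

\begin{defi}
For a large integer $h$, let $I_h^+=[0,v_+^{-1}(e^h)]$, $I_h^-=[-v_-^{-1}(e^h),0]$ and $I_h=I_h^-\cup I_h^+$. Let $m_h^\pm$ be the mean of $F$ on $I_h^\pm$ for the weights $\rho_k$. Set
$$D(I)=\min_{c\in\R}\sum_{k\in I}\rho_k(F(k)-c)^2,\qquad\cE_h=\sum_{k\in I_h}\frac1{\rho_k}+D(I_h^+)+D(I_h^-),$$
$$y_h=(e^{-h}\cE_h)^{1/2},\qquad z_h=y_h+|m_h^+-m_h^-|,$$
$$\sN(x)=\max\{e^h:e^hy_h\leq x\},\qquad s_h=\frac{e^h}{z_h\,\sN(e^hz_h)}.$$
\end{defi}

\noindent
Consecutive $\rho_k$ are comparable, so $\rho(I_h^\pm)\asymp e^h$. We fix an integer $b\geq1$ such that the \emph{shells} $J_h^\pm=I_h^\pm\setminus I_{h-b}^\pm$ also have mass $\asymp e^h$. Since $\cE_h\geq1$ is non-decreasing,
\begin{equation}\label{mono}
y_{h+u}\geq e^{-u/2}y_h\qquad(u\geq0).
\end{equation}
So $e^hy_h$ is multiplied by at least $e^{1/2}$ at each step, and $\sN(2x)\preceq\sN(x)$. It follows that $s_h\leq1/z_h$ and that, for integers $u\geq0$,
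\begin{equation}\label{sh}
z_h\preceq y_h\ \Longrightarrow\ s_h\asymp1/z_h,\qquad\qquad e^uy_{h+u}\preceq z_h\ \Longrightarrow\ s_h\preceq e^{-u}/z_h.
\end{equation}

\begin{lemma}\label{reform}
The walk is recurrent if and only if $\sum_hs_h=\infty$.
\end{lemma}

\pf{Proof of the lemma.} We have $\sum_{s=k}^l\xi_s/\rho_s=F(l)-F(k)+O(1/\rho_k)$ and $\sum_{k\leq l\text{ in }I}\rho_k\rho_l(F(l)-F(k))^2=\rho(I)D(I)$. Therefore
$$\Sigma(I)\asymp\rho(I)\Big(\sum_{k\in I}1/\rho_k+D(I)\Big).$$
Moreover $D(I_h)\asymp D(I_h^+)+D(I_h^-)+e^h(m_h^+-m_h^-)^2$; this variance decomposition is used for the flat case in \cite{jb4}. Hence $\Phi_+(e^h)\asymp e^hy_h$ and $\Phi(e^h)\asymp e^hz_h$, and the first relation gives $\Phi_+^{-1}\asymp\sN$. As $\Phi$ is non-decreasing, $(\Phi^{-1}(n))^2\asymp\sum_he^{2h}1_{\{\Phi(e^h)\leq n\}}$. So the series of Theorem \ref{bremont} has the same nature as
$$\sum_he^{2h}\sum_{n\geq\Phi(e^h)}\frac1{n^2\sN(n)}.$$
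Since $\sum_{n\geq x}1/(n^2\sN(n))\asymp1/(x\sN(x))$, the term of index $h$ is $\asymp s_h$.\fin

We next cut the potential $V$ into scales. Whenever an index $j\geq1$ is in use, we write $H=2^j$ and $\theta=e^{-H/4}$.

\begin{defi}
i) Let $T_j^+>0$ and $T_j^-<0$ be the \emph{even} sites closest to $0$, on each side, at which $V\geq H$. Put $A_j=F(T_j^+)-F(T_j^-)$.

\smallskip\noindent
ii) A site of $[T_{j+4}^-,T_j^-]\cup[T_j^+,T_{j+4}^+]$ is \emph{high} if $V\geq H$ there. Let $C_j$ be the minimum of $|F(l)-F(k)|$ over high sites $k<0<l$.

\smallskip\noindent
iii) Travel from $T_j^\pm$ to $T_{j+4}^\pm$. A \emph{dive} begins at the first site where $V\leq H/2$ and ends just before the next high site; further dives are defined in the same way. The intervals left after removing the dives are the \emph{plateaus}. Let $N_j\geq2$ be the number of plateaus on the two sides together.

\smallskip\noindent
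iv) Let $\cG$ be the set of $j$ for which there is no dive, $|T_j^\pm|\leq H^2$, $|T_{j+4}^\pm|>2H^2$, and the minimum of $V$ on $[T_j^-,T_j^+]$ lies in $[-4H,-3H]$.
\end{defi}

\noindent
Note that $|T_j^\pm|\geq H/\kappa$ and that $V<H+2\kappa$ on $[T_j^-,T_j^+]$. Each plateau begins with a high site, and each high site lies in a plateau.

\begin{lemma}\label{typical}
Almost surely:

\noindent a) $|T_{j+4}^\pm|\leq H^3$ for large $j$;

\noindent b) $\sum_{j\leq n}N_j\preceq n$ and $\#(\cG\cap[1,n])\succeq n$;

\noindent c) for every non-increasing sequence $w_j\geq0$, the series $\sum w_j$, $\sum_{j\in\cG}w_j$ and $\sum N_jw_j$ have the same nature.
\end{lemma}

\pf{Proof of the lemma.} Point a) follows from \eqref{rough}, and c) follows from b) by Abel summation. For b), let $W(\pm t)=-\sigma B^\pm(t)$ and $W_j(t)=2^{-j}W(4^jt)$. The sequence $(W_j)$ is stationary and ergodic. Let $\tau^\pm(x)$ be the first hitting times of $x$ by $W_j$ on the two sides. By \eqref{kmt}, $V-W=o(H)$ on $[-H^3,H^3]$. So for large $j$, $N_j-2$ is at most the number of passages of $W_j$ from $0.9$ to $0.6$ made on the way from $0$ to $\tau^\pm(17)$. This number is integrable, being a sum of two geometric variables. Also, a large $j$ belongs to $\cG$ as soon as:
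\begin{itemize}
\item $|\tau^\pm(1.1)|\leq1$ and $|\tau^\pm(15)|>2$;
\item $W_j>0.6$ between $\tau^\pm(0.9)$ and $\tau^\pm(17)$;
\item the minimum of $W_j$ on $[\tau^-(0.9),\tau^+(0.9)]$ lies in $(-3.9,-3.1)$.
\end{itemize}
This event has positive probability, and Birkhoff's theorem gives b).\fin

Finally, for large $j$ and any interval $I\subset[-H^3,H^3]$ on which $V\geq H/2$, for instance a plateau,
\begin{equation}\label{osc}
\sum_{k\in I}1/\rho_k\leq1\quad\text{and}\quad\max_IF-\min_IF\leq\theta.
\end{equation}

\section{Proof of the results}

We begin with an estimate that makes no assumption on the drift.

\begin{prop}\label{two}
Let $(a_n)$ satisfy the conclusions of Lemma \ref{typical}, and let $(r_n,\mu_n)$ be arbitrary.

\noindent 1) If $\sum_{j\in\cG}1/(1+|A_j|)=\infty$, the walk is recurrent.

\noindent 2) If $\sum_{j\geq j_0}N_j/C_j<\infty$ for some $j_0$, the walk is transient.
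\end{prop}

\pf{Proof of the proposition. Step 1.} Fix a large $j$ and consider the integers $h\in[2H,10H]$. The set $[T_j^-,T_j^+]$ and the dives have total mass $O(H^3e^H)=o(e^{2H})$, and so do all the sites of $[T_{j+4}^-,T_{j+4}^+]$ that are not high. On the other hand $\rho\geq e^{16H}$ at $T_{j+4}^\pm$. So the shell $J_h^\pm$ lies between $T_j^\pm$ and $T_{j+4}^\pm$, and the high sites of $I_h^\pm$ have mass $\asymp e^h$.

Call $h$ \emph{regular} if neither shell $J_h^\pm$ meets a dive. Each shell is then contained in one plateau. Let $c^\pm$ be any value taken by $F$ on that plateau. By \eqref{osc},
$$\rho(J_h^\pm)(m_h^\pm-c^\pm)^2\leq2D(I_h^\pm)+2\theta^2\rho(J_h^\pm),$$
so that
\begin{equation}\label{mean}
|m_h^\pm-c^\pm|\preceq y_h+\theta.
\end{equation}
Suppose now that all integers of $[h,h']$ are regular. Then the interval $I_{h'}^\pm\setminus I_{h-b}^\pm$ lies in one plateau, and
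$$D(I_{h'}^\pm)\leq\sum_{k\in I_{h'}^\pm}\rho_k(F(k)-c^\pm)^2\leq D(I_h^\pm)+\rho(I_h^\pm)(m_h^\pm-c^\pm)^2+\theta^2\rho(I_{h'}^\pm)\preceq\cE_h+e^{h'}\theta^2.$$
Also $\sum1/\rho_k$ increases by at most $2$ from $I_h$ to $I_{h'}$. Hence
\begin{equation}\label{decay}
y_{h'}\preceq e^{-(h'-h)/2}y_h+\theta.
\end{equation}

\pf{Step 2: proof of 1).} Let $j\in\cG$ be large and put $\alpha=1+|A_j|$. We may assume $\alpha\leq e^{H/4}$, since the other indices contribute a convergent series. Every $h\in[2H,10H]$ is regular, and we can take $c^\pm=F(T_j^\pm)$.

Since $\min V\leq-3H$ on $[T_j^-,T_j^+]$, we have $\cE_{2H}\geq e^{3H}$, so $y_{2H}>\alpha$. On the same interval, $e^{-4H}\leq\rho_k\preceq e^H$ and $|F-c^\pm|\preceq H^2e^{4H}$. Therefore $\cE_{10H}\preceq H^6e^{9H}+e^{10H}\theta^2$, and $y_{10H}\leq1\leq\alpha$.

Let $h$ be the first integer of $(2H,10H]$ with $y_h\leq\alpha$. By \eqref{mono}, $y_h\asymp\alpha$. By \eqref{mean}, $z_h\preceq y_h+|A_j|+\theta\preceq\alpha$. Now \eqref{sh} gives $s_h\succeq1/\alpha$. An integer belongs to at most three of the intervals $[2H,10H]$, so $\sum s_h=\infty$.

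\pf{Step 3: proof of 2).} For large $j$ we have $C_j\geq1$. It suffices to show that $\sum_{2H\leq h\leq10H}s_h\preceq N_j/C_j$. For high sites $k\in I_h^-$ and $l\in I_h^+$,
$$C_j^2\leq3(F(l)-m_h^+)^2+3(m_h^+-m_h^-)^2+3(F(k)-m_h^-)^2.$$
Averaging with the weights $\rho_k\rho_l$ gives $z_h\succeq C_j$, so $s_h\preceq1/C_j$ for every $h\in[2H,10H]$.

A dive meeting both $J_h^\pm$ and $J_{h'}^\pm$, with $h'\geq h+2b$, would contain $J_{h+b}^\pm$, whose mass is too large. So there are $O(N_j)$ integers that are not regular, and the regular ones form $O(N_j)$ intervals. Let $[h_1,h_2]$ be one of these intervals. We show that it contributes $O(1/C_j)$.

Let $h_*-1$ be the last $h\in[h_1,h_2]$ with $y_h\geq C_j$, and put $h_*=h_1$ if there is none. For $h_1\leq h<h_*$, apply \eqref{decay} with $h'=h_*-1$. As $\theta=o(C_j)$, we get $y_h\succeq C_je^{(h_*-h)/2}$. These $h$ contribute at most $\sum1/y_h\preceq1/C_j$.

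For $h_*\leq h\leq h_2$, put $u=\min\{h-h_*,\,h_2-h,\,H/4\}$. Since $y_{h_*}<C_j$, \eqref{decay} gives
$$e^uy_{h+u}\preceq e^{(u-(h-h_*))/2}C_j+e^u\theta\preceq C_j\preceq z_h.$$
By \eqref{sh}, $s_h\preceq e^{-u}/C_j$. The sum of $e^{-u}$ over these $h$ is $O(1+He^{-H/4})=O(1)$.\fin

\pf{- Proof of Theorem \ref{main} i).} Since $M_n$ is non-decreasing, the series \eqref{critM} has the same nature as $\sum_j1/(1+M_{\lfloor cK^j\rfloor})$, for any $c>0$ and $K>1$. We have $|A_j|\preceq M_{8^j}$ by Lemma \ref{typical} a). So if \eqref{critM} holds, Lemma \ref{typical} c) and Proposition \ref{two} 1) give recurrence.

Suppose that \eqref{critM} fails and that $\varepsilon_n\geq0$ for large $|n|$. Then $M_n\to\infty$, and $C_j\succeq M_{\lfloor H/(2\kappa)\rfloor}$ because $r_n/p_n\geq\eta$. Lemma \ref{typical} c) and Proposition \ref{two} 2) give transience.\fin

\pf{- Proof of Theorem \ref{main} ii).} Independence provides the following substitute for monotonicity.

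\begin{lemma}\label{nocancel}
If the pairs $(a_n,\xi_n)$ are independent, then almost surely:

\noindent a) $C_j\geq(1-1/H)|A_j|-4\theta$ for large $j$;

\noindent b) $\displaystyle\sum_j\ \sum_{H^4\leq n<16H^4}\frac1n\,1_{\{|R_n|<|A_j|/2-1\}}<\infty$.
\end{lemma}

\pf{Proof of the lemma.} Let $L=\lfloor H/(10\kappa)\rfloor$ and $t^\pm=T_j^\pm\pm L$. For large $j$, $V$ stays in $[0.9H,1.2H]$ between $T_j^\pm$ and $t^\pm$, so $F$ varies by at most $\theta$ there. Put $X^\pm=V(t^\pm)$ and, for $m\geq0$,
$$V^\pm(m)=V(t^\pm\pm m)-X^\pm,\qquad F^\pm(m)=e^{X^\pm}\big(F(t^\pm\pm m)-F(t^\pm)\big).$$
Condition on $T_j^\pm$ and on the pairs of index in $(T_j^-,T_j^+]$. This fixes $A_j$. The four objects $X^+$, $X^-$, $(V^+,F^+)$, $(V^-,F^-)$ are then functions of disjoint sets of the remaining pairs, so they are independent. By \eqref{kr}, $X^\pm$ falls in a given interval of length $\ell\geq1$ with probability $O(\ell/\sqrt H)$.

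Call three reals \emph{separated} if, for any two non-zero ones, the ratio of their absolute values lies outside $[1/(2H),2H]$. Their sum then has absolute value at least $1-1/H$ times the largest of the three absolute values. Condition further on $(V^\pm,F^\pm)$. For any integers $m,m'\geq0$ determined by the conditioning, the numbers
\begin{equation}\label{triple}
A_j,\qquad e^{-X^+}F^+(m),\qquad-e^{-X^-}F^-(m')
\end{equation}
fail to be separated with probability $O(j/\sqrt H)$. Their sum differs from $F(t^++m)-F(t^--m')$ by at most $2\theta$.

For b), let $H^4\leq n<16H^4$. On the event $\{|T_j^\pm|\leq H^3\}$, take $m=n-t^+$ and $m'=t^-+n+1$. We obtain
$$\P\big(|T_j^\pm|\leq H^3,\ |R_n|<|A_j|/2-1\big)=O(j/\sqrt H).$$
This is summable over $n$ and $j$ with the weights $1/n$, and b) follows from Lemma \ref{typical} a).

For a), let $0=u_0^\pm<u_1^\pm<\cdots$ consist of $0$ and the successive times at which $V^\pm$ returns to $[-0.2H,\infty)$ after a visit to $(-\infty,-0.4H]$. Keep only those that precede the first passage of $V^\pm$ above $16H$. Started from any point of $[-0.2H,16H]$, this centred walk exceeds $16H$ before visiting $(-\infty,-0.4H]$ with probability bounded below, by optional stopping. So the number of times kept on each side has bounded mean, and the two numbers are independent. By a union bound and the Borel--Cantelli lemma, almost surely for large $j$, the numbers \eqref{triple} are separated for all $(m,m')=(u_i^+,u_{i'}^-)$.

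Let $l=t^++m$ be a high site, with $m\geq0$. Then $V^+(m)\geq-0.2H$, and $V^+<16H$ on $[0,m]$. If $u_i^+$ is the last of our times not exceeding $m$, then $V^+>-0.4H$ on $[u_i^+,m]$. So $V>H/2$ on $[t^++u_i^+,l]$, and \eqref{osc} gives
$$|F(l)-F(T_j^+)-e^{-X^+}F^+(u_i^+)|\leq2\theta.$$
For $T_j^+\leq l<t^+$ the same holds with $i=0$. The negative side is identical, and a) follows.\fin

The sites $T_{j+1}^\pm$ are high at scale $j$, so $|A_{j+1}|\geq C_j$. By a), $1+|A_{j+1}|\geq(1-1/H-4\theta)(1+|A_j|)$ for large $j$. The product of these factors converges to a positive limit, hence
$$1+|A_j|\asymp A_j^*:=1+\max_{i\leq j}|A_i|.$$

Suppose that $\sum1/A_j^*=\infty$. By Lemma \ref{typical} c), $\sum_{j\in\cG}1/(1+|A_j|)=\infty$, so the walk is recurrent. For large $j\in\cG$ and $H^2\leq n<2H^2$, \eqref{osc} gives $|R_n-A_j|\leq2\theta$. So the series \eqref{critR} diverges.

Suppose that $\sum1/A_j^*<\infty$. Then $|A_j|\to\infty$ and $C_j\succeq A_j^*$ by a). So $\sum N_j/C_j$ converges and the walk is transient. By b), the series \eqref{critR} converges. This proves the theorem, and also that almost surely
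\begin{equation}\label{star}
\text{the walk is recurrent}\iff\sum_j1/A_j^*=\infty.
\end{equation}
\fin

\pf{- Proof of Theorem \ref{inttest}.} Let $\chi$ be one of the functions $\psi\pm\psi^{-3}$; both are non-decreasing for large $t$. For a set $\Gamma$ of times, let
$$\Omega_\chi(\Gamma)=\{\max(B^+(t),B^-(t))<\sqrt t\,\chi(t)\text{ for all }t\in\Gamma\}.$$

\begin{lemma}\label{ou}
There is a constant $K$ such that, if $\Gamma$ is a union of at most two intervals and $\inf\Gamma$ is large,
$$(1-o(1))\exp\Big(-\int_\Gamma(1+K\psi^{-2})\,d\Lambda\Big)\leq\P(\Omega_\chi(\Gamma))\leq\exp\Big(-\int_\Gamma(1-K\psi^{-2})\,d\Lambda\Big),$$
where $o(1)\to0$ as $\inf\Gamma\to\infty$. For $B^+$ alone the same holds with $\Lambda/2$ in place of $\Lambda$.
\end{lemma}

\pf{Proof of the lemma.} The use of the Ornstein--Uhlenbeck spectrum here is classical \cite{Br}, as is the comparison with a mean hitting time \cite{AB}. The process $U(s)=e^{-s/2}B^+(e^s)$ is stationary and reversible, with generator $\frac12(\partial^2-x\partial)$ and standard normal density $\phi$. Let $\lambda(u)$ be the principal Dirichlet eigenvalue on $(-\infty,u)$. Let $g$ be the corresponding eigenfunction, of norm $1$ in $L^2(\phi)$ and extended by $0$. The Gaussian Poincar\'e inequality gives $1-(\int g\phi)^2\leq\int g'^2\phi=2\lambda(u)$. By the spectral theorem,
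\begin{equation}\label{spec}
(1-2\lambda(u))e^{-\lambda(u)s}\leq\P(U<u\text{ on }[0,s])\leq e^{-\lambda(u)s}.
\end{equation}
Integrating in $s$, the mean hitting time of $[u,\infty)$ lies between $1/\lambda(u)-2$ and $1/\lambda(u)$. This mean equals
$$2\int_{-\infty}^u\Big(\int_{-\infty}^x\phi\Big)^2\frac{dx}{\phi(x)}=\frac{2+O(u^{-2})}{u\phi(u)}.$$
Hence $2\lambda(u)=u\phi(u)(1+O(u^{-2}))$ as $u\to\infty$.

Let $u_m=m^{1/4}$ and $\Gamma_m=\{t\in\Gamma:u_m\leq\chi(t)<u_{m+1}\}$, a union of at most two intervals. Put $\ell_m=\int_{\Gamma_m}dt/t$. For $t\in\Gamma_m$, both $u_m$ and $u_{m+1}$ equal $\psi(t)+O(\psi(t)^{-3})$. So both $2\lambda(u_m)$ and $2\lambda(u_{m+1})$ equal $\psi\phi(\psi)(1+O(\psi^{-2}))$ there.

For the upper bound, replace $\chi$ by $u_{m+1}$ on $\Gamma_m$. The semigroup killed at level $u$ has norm $e^{-\lambda(u)s}$ on $L^2(\phi)$, and the free semigroup is a contraction. By the Markov property, the probability for $B^+$ is at most $\exp(-\sum\lambda(u_{m+1})\ell_m)$.

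For the lower bound, replace $\chi$ by $u_m$ on $\Gamma_m$. The covariance of $U$ is positive. By Slepian's inequality \cite{Sl}, the probability of staying below given levels on several intervals is therefore at least the product of the probabilities. By \eqref{spec} we get at least $\prod(1-2\lambda(u_m))^2e^{-\lambda(u_m)\ell_m}$, the product being over the non-empty $\Gamma_m$. Finally $\sum_m\lambda(u_m)<\infty$, and $B^+,B^-$ are independent.\fin

If $\Lambda(\infty)=\infty$, define $t_i$ by $\Lambda(t_i)=i$ and put $g_i=\Lambda(\Theta(t_i))-i$. For $t\in[t_i,t_{i+1}]$ we have $g_i-1\leq\Lambda(\Theta(t))-\Lambda(t)\leq g_{i+1}+1$. So the integral in \eqref{test} has the same nature as $\sum e^{-g_i}$. Since $\psi^2\succeq\log\log t$, there is $c_0>0$ with $\psi\phi(\psi)\leq(\log t)^{-c_0}$ for large $t$. Also $\Lambda(t)\leq\log t$. Thus for large $i$,
\begin{equation}\label{ti}
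t_{i+1}\geq t_i\exp((\log t_i)^{c_0})\qquad\text{and}\qquad\log i\preceq\psi(t_{i-1})^2.
\end{equation}
Set $\widetilde M_n=\sum_{|k|\leq n}e_\psi(k)/\rho_k$. By Theorem \ref{main} $i)$, items $i)$ and $ii)$ amount to showing that $\sum1/(n(1+\widetilde M_n))$ almost surely diverges if \eqref{test} fails and converges if \eqref{test} holds.

\pf{Item i).} Take $\chi=\psi-\psi^{-3}$. By \eqref{kmt}, if $B^\pm(k)<\sqrt k\chi(k)$ then
$$e_\psi(k)/\rho_{\pm k}\leq\exp\big(-\sigma\sqrt k\,\psi(k)^{-3}+O(\log k)\big),$$
and the right side is summable in $k$. If $\Lambda(\infty)<\infty$, then $\P(\Omega_\chi([t,\infty)))\to1$ by Lemma \ref{ou}, so $\widetilde M_n$ is almost surely bounded.

Assume now that $\Lambda(\infty)=\infty$ and $\sum e^{-g_i}=\infty$. The sum still diverges over the set $\mathcal I$ of large $i$ with $g_i\leq2\log i$. For $i\in\mathcal I$, let $\Omega_i=\Omega_\chi([t_{i-1},\Theta(t_i)])$. This interval has $\Lambda$-measure $g_i+1$, and the integral of $\psi^{-2}d\Lambda$ over it is bounded, by \eqref{ti}. So Lemma \ref{ou} gives $\P(\Omega_i)\asymp e^{-g_i}$. For $i<k$ in $\mathcal I$ it also gives
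$$\P(\Omega_i\cap\Omega_k)\preceq\begin{cases}e^{-g_i}e^{-g_k}&\text{if }\Theta(t_i)<t_{k-1},\\ e^{-(k-i)/2}e^{-g_k}&\text{otherwise.}\end{cases}$$
In the second case we used that the union of the two intervals contains $[t_{i-1},t_{k-1}]$. Thus $\sum_{i,k\leq n}\P(\Omega_i\cap\Omega_k)\preceq(\sum_{i\leq n}\P(\Omega_i))^2$, and the latter tends to infinity. By the Kochen--Stone lemma \cite{KS}, infinitely many $\Omega_i$ occur with positive probability. This is a tail event for $(B^+,B^-)$, so it has probability $1$.

Suppose that $\Omega_i$ occurs with $i$ large, and let $n=\lfloor\Theta(t_i)\rfloor$. By \eqref{rough} and \eqref{ti},
$$\widetilde M_n\leq O(1)+\sum_{|k|\leq t_{i-1}}1/\rho_k\leq\exp(\sqrt{t_{i-1}}\log t_{i-1})\leq\log n.$$
Hence $\sum_{\sqrt n\leq m\leq n}1/(m(1+\widetilde M_m))\geq1/3$. This happens for infinitely many $n$, so the series diverges.

\pf{Item ii).} Take $\chi=\psi+\psi^{-3}$ and put $\omega(s)=\sqrt s/\log s$. Call $s$ an \emph{overshoot} if $B^\pm(s)\geq\sqrt s\chi(s)$ for one of the signs. Fix $\delta\in(0,1)$. Almost surely, for large $s$, the oscillation of $B^\pm$ on $[s-s^{1-\delta/2},s]$ is at most $s^{1/2-\delta/4}\log s$. Also $\sqrt s\,\psi(s)^{-3}/\omega(s)\to\infty$, and $\psi$ is non-decreasing. So by \eqref{kmt}, every large overshoot $s$ satisfies, with the corresponding sign,
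\begin{equation}\label{deep}
e_\psi(k)/\rho_{\pm k}\geq e^{3\omega(s)}\qquad\text{for all integers }k\in[s-s^{1-\delta/2},s].
\end{equation}
Assume \eqref{test}. Then $g_i\to\infty$, and Lemma \ref{ou} gives
$$\P\big(\Omega_\chi([t_{i+2},\Theta(t_i)])\big)\leq\exp\big(-(1-K\psi(t_i)^{-2})(g_i-2)\big)\preceq e^{-g_i}+i^{-3/2}.$$
For the last bound, treat $g_i\leq2\log i$ and $g_i>2\log i$ separately and use \eqref{ti}. So almost surely $[t_{i+2},\Theta(t_i)]$ contains an overshoot $s$ for all large $i$. If $\Theta(t_i)\leq n<\Theta(t_{i+1})$, then \eqref{ti} gives $\omega(s)\geq\omega(t_{i+2})\geq\sqrt{t_{i+1}}\geq\log\log n$. We have shown that almost surely
\begin{equation}\label{over}
\text{for every large $n$ there is an overshoot $s\leq n$ with }\omega(s)\geq\log\log n.
\end{equation}
By \eqref{deep}, $\widetilde M_n\geq(\log n)^3$ for large $n$, and the series converges.

\pf{Item iii).} We may assume $\delta<1$. Let $\mathcal V$ be the $\sigma$-field generated by the $V(2m)$, $m\in\Z$. The even sites $T_j^\pm$ are $\mathcal V$-measurable, and
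$$A_j=\sum_{k\text{ odd},\ T_j^-<k<T_j^+}Y_k/\rho_{k-1}.$$
Given $\mathcal V$, the $Y_k$ with $k$ odd are independent, and the law of $Y_k$ is its conditional law given $a_ka_{k+1}$. Let $\pi_k=1-Q(Y_k;c\,e_\psi(k))$, computed for this conditional law. The supremum defining $Q$ may be taken over rational $y$, so it is approached by measurable functions of $a_ka_{k+1}$. Hence \eqref{nondeg} gives $\E\pi_k\geq|k|^{-1+\delta}$. The $\pi_k$, $k$ odd, are independent and take values in $[0,1]$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely, for both signs and all large integers $n$,
\begin{equation}\label{cher}
\sum_{k\text{ odd},\ n-\frac12n^{1-\delta/2}\leq k\leq n}\pi_{\pm k}\succeq n^{\delta/2}.
\end{equation}

Put $x_m=e^{2\omega(2^m)}$. Call $m$ \emph{rich} if the sum of $\pi_k$ over the odd $k$ with $|k|\leq2^{m+1}$ and $c\,e_\psi(k)/\rho_{k-1}\geq x_m$ is at least $2^{m\delta/4}$. This is a $\mathcal V$-measurable event. Fix an integer $m_0\geq0$ with $2^{m_0}\geq4\kappa$, so that $|T_{m+m_0}^\pm|\geq2^{m+2}$. Applying \eqref{kr} conditionally on $\mathcal V$,
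$$\P\big(m\text{ is rich and }|A_{m+m_0}|<x_m\big)=O(2^{-m\delta/8}).$$
So almost surely $|A_{m+m_0}|\geq x_m$ for all large rich $m$.

Let $j$ be large. Take $s$ as in \eqref{over} with $n=2^{j-m_0}$, and let $2^m\leq s<2^{m+1}$. By \eqref{deep} and \eqref{cher}, $m$ is rich. Since $m+m_0\leq j$ and $\omega(2^m)\geq\omega(s)/\sqrt2$,
$$A_j^*\geq x_m\geq(\log n)^{\sqrt2}\succeq j^{\sqrt2}.$$
The walk is transient by \eqref{star}.\fin

\pf{- Proof of Corollary \ref{cor1}.} Here
$$\psi e^{-\psi^2/2}\asymp\big(\log t\cdot\log_2t\cdots\log_{\nu-2}t\cdot(\log_{\nu-1}t)^{1+\beta/2}\big)^{-1}.$$
If $\beta>0$, then $\Lambda(\infty)<\infty$. If $\beta=0$, then $\Lambda\asymp\log_\nu$, and if $\beta<0$, then $\Lambda\asymp(\log_{\nu-1})^{-\beta/2}$. In these two cases $\Lambda(\Theta(t))\geq2\Lambda(t)$ for large $t$, so \eqref{test} holds because $\int e^{-\Lambda}d\Lambda<\infty$. The last assertion follows by comparison with $\nu=4$ and $\beta\in\{0,1\}$.\fin

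\pf{- Proof of Corollary \ref{cor2}.} We use the following observation. If a random variable $Y$ is not a.s. a function of $Z$, its conditional law is non-degenerate with positive probability. So there is $x>0$ such that $\P(|Y-g(Z)|\geq x)\geq x$ for every Borel $g$.

\smallskip
$i)$ If $r_0\varepsilon_0=c(p_0-q_0)$, then $\xi_n=c(1-a_n)$ and $F(n)=c(1/\rho_n-1)$. So $A_j\to0$, and \eqref{star} gives recurrence.

Suppose next that $Y_0$ is a.s. a function of $a_0a_1$. It is then a.s. unchanged when the pairs $(a_0,\xi_0)$ and $(a_1,\xi_1)$ are exchanged. This reads $\xi_0(1-a_1)=\xi_1(1-a_0)$. Fixing a typical value of $(a_1,\xi_1)$ with $a_1\neq1$, we find a constant $c$ with $\xi_0=c(1-a_0)$ a.s. So when no such constant exists, the observation gives \eqref{nondeg} for every $\psi$, and Theorem \ref{inttest} $iii)$ gives transience.

\smallskip
$ii)$ With $\gamma=r/(1-r)$ we have $\xi_n=\gamma\varepsilon_n(1+a_n)$. Therefore
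$$A_j=\gamma\sum_{T_j^-<k<T_j^+}\frac{\varepsilon_k+\varepsilon_{k+1}}{\rho_k}+o(1),\qquad Y_n=\gamma\Big(\varepsilon_n+\frac{\varepsilon_n+\varepsilon_{n+1}}{a_n}+\frac{\varepsilon_{n+1}}{a_na_{n+1}}\Big).$$
In the first case $A_j^*\preceq1+\widetilde M_{8^j}$. We have seen that $\sum1/(n(1+\widetilde M_n))$ diverges, so \eqref{star} gives recurrence. In the second case, note that $1/a_0$ is not a function of $a_0a_1$, since exchanging the two variables would give $a_0=a_1$ a.s. The observation yields \eqref{nondeg}.\fin

\pf{- Proof of Proposition \ref{prop3}.} We may assume $\delta<1$. Take $\psi=\sqrt{\log\log t}$, for which $\Lambda(H^{1/2})-\Lambda(H^{1/3})\succeq\sqrt j$. By Lemma \ref{ou} for $B^+$ and the Borel--Cantelli lemma, almost surely for large $j$ there is $s\in[H^{1/3},H^{1/2}]$ satisfying \eqref{deep} with the sign $+$.

Condition on $(p_n,q_n,r_n)_{n\in\Z}$. The integers $k$ in \eqref{deep} lie in $(0,T_j^+)$, and each of them satisfies $1-Q(\xi_k/\rho_k;H)\geq k^{-1+\delta}$. These quantities have sum $\succeq s^{\delta/2}\geq H^{\delta/6}$. By \eqref{kr}, for any given high sites $l'<0<l$, the conditional probability that $|F(l)-F(l')|<H$ is $O(H^{-\delta/12})$. Apply this to the pairs formed by the first sites of a left and a right plateau. There are at most $N_j^2\preceq j^2$ such pairs. By the Borel--Cantelli lemma and \eqref{osc}, almost surely $C_j\geq H-1$ for large $j$. Proposition \ref{two} 2) gives transience.\fin

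\section{Concluding remarks}\label{conc}

$i)$ \emph{Condition \eqref{critR} does not imply recurrence for arbitrary drifts.} The ergodic argument of Lemma \ref{typical} shows that almost surely infinitely many $m=4^j$ satisfy
$$\max_{[m,2m]}V\leq\min_{[-2m,0]}V-\log(2m).$$
Take $r_n=1/3$ and $\mu_n$ carried by $\{-1,1\}$, so that any value $|\xi_n|\leq1/2$ can be prescribed. Let $\xi_n=1/2$ for $n\leq0$. For $n>0$, let $F(n)=F(-n-1)$ if $n\in[m,2m)$ for such an $m$, and $F(n)=0$ otherwise. The displayed inequality ensures that $|\xi_n|\leq1/2$. Then $R_n=0$ on each of these intervals, so \eqref{critR} holds. But $V<0$ on these intervals, so $F$ vanishes at all positive high sites. By \eqref{rough}, $C_j\geq\frac12\sum_{T_j^-<k\leq0}1/\rho_k\geq\exp(H^{1/3})$ for large $j$, and the walk is transient by Proposition \ref{two}.

\medskip\noindent
$ii)$ \emph{Condition \eqref{test} differs from Kolmogorov's test.} Let $\psi(t)=2\sqrt{\log\log t}$, except on intervals $[s_m,s_m']$ where $\psi$ keeps the value $\psi(s_m)$. Choose $s_m'$ so that $\Lambda(s_m')-\Lambda(s_m)=1$, and then $s_{m+1}>\Theta(s_m')$. We have $\log s_m'\preceq(\log s_m)^2$, so $\psi\asymp\sqrt{\log\log t}$, and clearly $\Lambda(\infty)=\infty$. Outside these intervals $d\Lambda$ has finite mass. So $\Lambda(\Theta(t))-\Lambda(t)\leq1+o(1)$ on $[s_m,s_m']$, and the integral in \eqref{test} diverges. The drift $e_\psi$ thus gives a recurrent walk, although Kolmogorov's integral diverges.

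\medskip\noindent
$iii)$ Uniform ellipticity is used in Theorem \ref{bremont} and to bound the steps of $V$. We do not know whether Theorem \ref{main} remains true when $\log a_0$ is only square integrable.

\end{document}
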